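\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amssymb, amsfonts, amsthm, amsmath}

\def\N{{\mathbb N}}
\def\E{{\mathbb E}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title[Blocking formula for the shortest queue problem]{A short proof of the blocking formula for the shortest queue problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two identical exponential queues of capacity $K$ are fed by a Poisson flow of customers, each of whom joins the shorter queue. Dester, Fricker and Tibi obtained the stationary blocking probability of this system in closed form, from a functional equation for a bivariate generating function. A short proof of their formula is given here, for all capacities and all loads at once. It consists in testing the balance equations against one explicit function. For this function, the jumps of the shorter queue can be traded for jumps of the longer one, so that its drift is computed as for a single $M/M/1$ queue. The same function gives the blocking probability when the total capacity is odd.
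\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Under the \emph{join-the-shortest-queue} (JSQ) rule, even two identical exponential servers form a system whose steady state is hard to describe. The problem goes back to Haight \cite{Haight}. For unlimited waiting rooms, Kingman \cite{Kingman}, Flatto and McKean \cite{FM} and Cohen \cite{Cohen} treat it by generating functions and complex analysis, while the \emph{compensation method} of Adan, Wessels and Zijm \cite{AWZ} represents the stationary probabilities as infinite sums of product forms.

Queues of finite capacity $K$ were studied by Conolly \cite{Conolly}, with numerical aims. In this setting, Dester, Fricker and Tibi \cite[Theorem~1]{DFT} discovered that the probability of the full state $(K,K)$ has a closed form. Their proof follows Kingman's method. The balance equations are turned into a functional equation with two unknown boundary polynomials, one of which is eliminated by means of the two roots of the kernel. The resulting relation is simplified, evaluated at two special points, and combined with a separate computation of the probability that a queue is empty. Two exceptional values of the load are then reached by continuity.

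The blocking probability is also tied to the time needed to reach $(K,K)$, through the mean return time to that state. Yao and Knessl \cite{YK} give explicit expressions for moments and distributions of first passage times in the JSQ model. Tibi \cite{Tibi} studies the hitting time of $(K,K)$ by constructing exponential martingales, and also considers the blocking probability, in a model where the shorter and the longer queue may be served at different rates.\footnote{The texts of \cite{Tibi,YK} were not available when this note was written. Their description rests on recollection and on the account in \cite{MM}, and a detailed comparison of proofs is made only with \cite{DFT}.}

The purpose of this note is to prove the formula of \cite{DFT} directly. We write down a function $f$ of the two queue lengths whose drift is constant, except at $(K,K)$. Since the drift has mean zero at stationarity, the probability of $(K,K)$ can be read off. The drift is easy to compute because, for queue lengths $j\le k$,
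\[
2\rho\, f(j+1,k)+f(j-1,k)~=~2\rho\, f(j,k+1)+f(j,k-1),
\]
where $2\rho$ is the arrival rate. As far as $f$ can tell, all arrivals and all services thus take place at the longer queue. The proof uses only finite sums. It involves no generating function, kernel root, martingale or passage to the limit, and no value of the load is exceptional.

Testing the balance equations against a well-chosen function is a standard device (see Glynn and Zeevi \cite{GZ}), and so is the explicit solution of Poisson's equation for one-dimensional queues (see Bhulai and Koole \cite{BK}). Moreover, $f$ is an affine function of the mean hitting time of $(K,K)$, so that no novelty is claimed for it, or for any hitting time formula, with respect to \cite{Tibi,YK}. The contribution is the identity displayed above, which we have not seen elsewhere, and the proof that it provides.

Section~\ref{sec2} contains the whole proof of the blocking formula, followed by that of its companion for odd total capacity \cite[Theorem~2]{DFT}. Section~\ref{sec3}, which is not needed for these results, shows that the same identity links the JSQ generator to the $M/M/1$ generator, and deduces the law of the hitting time of $(K,K)$.

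The model and notation are those of \cite{DFT}. Each of the two queues has one exponential server of rate $1$ and holds at most $K$ customers, including the one in service. Arrivals are Poisson with rate $2\rho>0$. They are sent to the shorter queue, ties being broken by a fair coin, and are lost if both queues are full. We write $\N=\{0,1,\dots\}$, and empty sums are zero.

\section{The model with finite capacity}\label{sec2}

For $K\in\N$, the pair of queue lengths is an irreducible Markov process on $\mathcal S_K=\{0,\dots,K\}^2$. Let $Q_K$ be its generator and $\pi_K$ its stationary distribution. Let $Q$ be the generator of the model with unlimited waiting rooms.

All functions $f$ on $\N^2$ considered below are symmetric, and an argument $-1$ is read as $0$, since a service at an empty queue has no effect. Then $Qf$ is symmetric and, for all $0\le j\le k$, the axis and the diagonal included,
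\begin{equation}\label{Q}
Qf(j,k)=2\rho\, f(j+1,k)+f(j-1,k)+f(j,k-1)-(2\rho+2)\,f(j,k).
\end{equation}
On $\mathcal S_K$, the function $Q_Kf$ differs from $Qf$ only by the absence of arrivals at $(K,K)$. The balance equations $\pi_KQ_K=0$ therefore give
\begin{equation}\label{balance}
\sum_{(j,k)\in\mathcal S_K}\pi_K(j,k)\,Qf(j,k)~=~2\rho\,\pi_K(K,K)\,\big(f(K,K+1)-f(K,K)\big).
\end{equation}

\subsection{A function with constant drift.}

Put
\[
d(n)=\sum_{i=1}^n\rho^{-i}\qquad\text{and}\qquad g(n)=\sum_{i=1}^n d(i),
\]
so that $d(0)=g(0)=g(-1)=0$. Let $f$ be the symmetric function given for $0\le j\le k$ by
\begin{equation}\label{f}
f(j,k)~=~g(j+k)-\sum_{i=1}^{j}(2\rho)^{-i}\,d(j+k+1-2i).
\end{equation}
This formula remains valid for $k=j-1$. Indeed, for $j\ge1$ its right-hand sides at $(j,j-1)$ and at $(j-1,j)$ differ by a multiple of $d(0)=0$, and at $(0,-1)$ it gives $0=f(0,0)$.

Subtracting \eqref{f} at $(j,k-1)$ from \eqref{f} at $(j,k)$, we get for $0\le j\le k$
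\begin{equation}\label{b}
\begin{split}
b(j,k)\stackrel{def}{=}f(j,k)-f(j,k-1)
&=d(j+k)-\sum_{i=1}^{j}(2\rho)^{-i}\rho^{-(j+k+1-2i)}\\
&=\rho^{-(j+k)}\left(\sum_{n=0}^{j+k-1}\rho^n-\frac12\sum_{n=0}^{j-1}(\rho/2)^n\right).
\end{split}
\end{equation}

\begin{lemma}\label{drift}
$Qf=2$ on $\N^2$.
\end{lemma}

\begin{proof}
For $0\le j\le k$,
\begin{equation}\label{transfer}
f(j-1,k)-f(j,k-1)~=~(2\rho)^{-j}\,d(k-j).
\end{equation}
Indeed, if $j\ge1$, the two points have the same coordinate sum, so that their expressions \eqref{f} differ only by the term $i=j$. If $j=0$, the relation reads $g(k)-g(k-1)=d(k)$.

Replacing $(j,k)$ by $(j+1,k+1)$ divides the right-hand side of \eqref{transfer} by $2\rho$. Hence
\begin{equation}\label{trade}
2\rho\, f(j+1,k)+f(j-1,k)~=~2\rho\, f(j,k+1)+f(j,k-1),
\end{equation}
and \eqref{Q} becomes
\begin{equation}\label{onedim}
Qf(j,k)~=~2\rho\, b(j,k+1)-2\,b(j,k).
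\end{equation}
When $k$ increases by one, the bracket in \eqref{b} gains the single term $\rho^{j+k}$. So $\rho\, b(j,k+1)-b(j,k)=1$, which proves the lemma.
\end{proof}

\subsection{The blocking probability.}

\begin{theorem}[Dester, Fricker and Tibi]\label{blocking}
For all $K\in\N$ and $\rho>0$,
\begin{equation}\label{formula}
\pi_K(K,K)=\frac{2\rho^{2K}}{2\sum_{n=0}^{2K}\rho^n-\sum_{n=0}^{K-1}(\rho/2)^n}\,,
\end{equation}
that is,
\[
\pi_K(K,K)=
\begin{cases}
\dfrac{(1-\rho)(2-\rho)}{\rho^{-2K}+(1-\rho)(2\rho)^{-K}-\rho(2-\rho)} & \text{if } \rho\notin\{1,2\},\\[3mm]
\big(2K+2^{-K}\big)^{-1} & \text{if } \rho=1,\\[1mm]
\big(2-(K+2)\,2^{-(2K+1)}\big)^{-1} & \text{if } \rho=2.
\end{cases}
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{drift}, relation \eqref{balance} reads $1=\rho\,\pi_K(K,K)\,b(K,K+1)$. In view of \eqref{b}, this is \eqref{formula}.

The second form follows by summing the geometric progressions. For $\rho\notin\{1,2\}$, the reciprocal of \eqref{formula} is
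\[
\rho^{-2K}\left(\frac{1-\rho^{2K+1}}{1-\rho}-\frac{1-(\rho/2)^K}{2-\rho}\right)
=\frac{\rho^{-2K}+(1-\rho)(2\rho)^{-K}-\rho(2-\rho)}{(1-\rho)(2-\rho)}.
\]
It is $2K+1-(1-2^{-K})$ for $\rho=1$, and $4^{-K}(2^{2K+1}-1-K/2)$ for $\rho=2$.
\end{proof}

\begin{remark}
The function $f$ need not be guessed once \eqref{trade} is asked for. On the axis $j=0$, relation \eqref{trade} turns $Qf=2$ into Poisson's equation for an $M/M/1$ queue with arrival rate $2\rho$ and service rate $2$. With $f(0,0)=0$, this forces $f(0,k)=g(k)$, which is \eqref{transfer} for $j=0$. Relation \eqref{trade} then propagates \eqref{transfer} parallel to the diagonal, and summing \eqref{transfer} along the lines where $j+k$ is constant gives \eqref{f}.
\end{remark}

Suppose now that $K\ge1$ and that, in addition, at most $2K-1$ customers are admitted in the whole system. The state $(K,K)$ is then removed, and arrivals are lost at $(K-1,K)$ and $(K,K-1)$. Let $\widetilde\pi_K$ be the stationary distribution of this model.

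\begin{theorem}[Dester, Fricker and Tibi]\label{odd}
For all $K\ge1$ and $\rho>0$,
\[
\widetilde\pi_K(K-1,K)+\widetilde\pi_K(K,K-1)=\frac{2\rho^{2K-1}}{2\sum_{n=0}^{2K-1}\rho^n-\sum_{n=0}^{K-1}(\rho/2)^n}\,.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{drift}, the drift of $f$ is $2-2\rho\,b(K,K)$ at the two blocking states and $2$ elsewhere. Its stationary mean is zero, so these two states have total probability $1/(\rho\,b(K,K))$, which is given by \eqref{b}.
\end{proof}

\section{The model with infinite capacity}\label{sec3}

The particular choice of $g$ played no role in \eqref{transfer}--\eqref{onedim}. Let now $g$ be any real function on $\N$, set $g(-1)=g(0)$ and $d(n)=g(n)-g(n-1)$, and denote by $\Lambda g$ the symmetric function defined by \eqref{f}. Let
\[
Gg(n)=2\rho\, g(n+1)+2\,g(n-1)-(2\rho+2)\,g(n),\qquad n\in\N,
\]
be the generator of the $M/M/1$ queue with arrival rate $2\rho$ and service rate $2$. The following relation is an \emph{intertwining} (see, for example, \cite{Swart}), here with a signed kernel.

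\begin{proposition}\label{intertwining}
$Q\Lambda=\Lambda G$.
\end{proposition}

\begin{proof}
Let $0\le j\le k$. Since $d(0)=0$, the function $\Lambda g$ satisfies \eqref{transfer}, and hence \eqref{onedim}, for the same reasons as before. Thus $Q\Lambda g(j,k)$ is obtained by applying the difference operator $G$, in the variable $k$, to each term of \eqref{f}. The term $g(j+k)$ becomes $Gg(j+k)$. The term $d(m)$, where $m=j+k+1-2i\ge1$, becomes $Gg(m)-Gg(m-1)$. The result is $\Lambda Gg(j,k)$.
\end{proof}

Let $T_K$ be the time at which the queue-length process $(X_t)$ first hits $(K,K)$, as studied in \cite{Tibi,YK}. For $s>0$, let $g_s$ be the function determined recursively by $g_s(0)=1$ and $Gg_s=s\,g_s$. The function $f$ below is that of Section~\ref{sec2}.

\begin{corollary}
For every initial state $x\in\mathcal S_K$,
\[
\E_x(T_K)=\frac{f(K,K)-f(x)}{2}\qquad\text{and}\qquad
\E_x\big(e^{-sT_K}\big)=\frac{\Lambda g_s(x)}{\Lambda g_s(K,K)}\,.
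\]
\end{corollary}

\begin{proof}
The process can leave $\mathcal S_K$ only from $(K,K)$. Up to time $T_K$ it therefore moves as the finite irreducible process of Section~\ref{sec2}, and $T_K$ is integrable. We have $Qf=2$ by Lemma~\ref{drift} and $Q\Lambda g_s=s\,\Lambda g_s$ by Proposition~\ref{intertwining}. So $f(X_t)-2t$ and $e^{-st}\Lambda g_s(X_t)$, stopped at $T_K$, are uniformly integrable martingales. It follows that
\[
f(x)=f(K,K)-2\,\E_x(T_K)\qquad\text{and}\qquad \Lambda g_s(x)=\Lambda g_s(K,K)\,\E_x\big(e^{-sT_K}\big).
\]
Finally, $\Lambda g_s(K,K)\ne0$, as is seen by taking $x=(0,0)$, where $\Lambda g_s(x)=1$.
\end{proof}

\end{document}
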